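\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Zpbar}{\overline{\Z}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\mm}{\mathfrak m}
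\newcommand{\fg}{\mathfrak g}
\newcommand{\M}{\mathfrak M}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Db}{\overline{D}}
\newcommand{\gA}{\mathtt A}
\newcommand{\gB}{\mathtt B}
\newcommand{\gAB}{\mathtt{AB}}
\newcommand{\gO}{\mathtt O}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}
\newcommand{\W}{\mathsf W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Tame potentially Barsotti-Tate deformation rings]{Independence of $p$ for Tame Potentially Barsotti-Tate Deformation Rings}
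\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Notation, conjectures, and results}

\noindent Fix a prime $p$ and a finite extension $K$ of $\Q_p$, with uniformizer $\pi$, ramification index $e$ and residue degree $f$. Coefficients lie in a finite extension $E$ of $\Q_p$, always assumed large enough, with integers $\OO$ and residue field $\F$. The symbol $\OO'$ denotes the integers of a finite extension of $E$, and $\mm$ is the maximal ideal of $\Zpbar$. We write $\omega_c$ for the fundamental character of level $c$ and for its Teichm\"uller lift. The cyclotomic character has Hodge-Tate weight $1$.

Let $\rhobar:G_K\to\GL_n(\F)$ be continuous, let $\tau$ be a tame inertial type, and let $r=(r_\kappa)$ be integers indexed by the embeddings $\kappa:K\to E$. A lift of $\rhobar$ to $\OO'$ has \emph{type} $(\tau,r)$ if it is potentially crystalline of inertial type $\tau$, and its Hodge-Tate weights at $\kappa$ are $1$ and $0$, with multiplicities $r_\kappa$ and $n-r_\kappa$. We let $R(\rhobar,\tau,r)$ be the quotient of the universal framed deformation ring by the intersection of the kernels of all such lifts.

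For complete Noetherian local $\OO$-algebras, $A\sim B$ will mean that some power series ring over $A$ is $\OO$-isomorphic to some power series ring over $B$. For a Galois-stable set $\Sigma\subset\mm^N$ we put
$$\RR(\Sigma)=\OO[[T_1,\ldots,T_N]]/(\text{series vanishing on }\Sigma).$$

Caruso, David and M\'ezard \cite{CDM1,CDM2,CDM3,CDM4} studied the following case. The field $K$ is unramified, $q=p^f$, $n=2$, and every $r_\kappa$ is $1$. The representation $\rhobar$ is absolutely irreducible, so it is induced from an unramified twist of $\omega_{2f}^h$ with $q+1\nmid h$. The type is $\tau=\omega_f^\gamma\oplus\omega_f^{\gamma'}$, with
$$\gamma\not\equiv\gamma'\quad\text{and}\quad h\equiv\gamma+\gamma'+\tfrac{q-1}{p-1}\pmod{q-1}.$$
We call such a $(\rhobar,\tau)$ a \emph{coherent pair}, and we drop $r$ from the notation. For odd $p$ we let $R^\psi(\rhobar,\tau)$ be the unframed ring with fixed determinant $\psi$, where $\psi$ lifts $\det\rhobar$ and agrees on inertia with $\det\tau$ times the cyclotomic character.

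Define digits $d_i\in\{0,\ldots,p-1\}$, indexed by $i\in\Z/2f\Z$, by
\begin{equation}\label{digits}
h-(q+1)\gamma'\equiv\sum_{i=0}^{2f-1}d_i\,p^{2f-1-i}\pmod{q^2-1}.
\end{equation}
They are not all equal, since $q+1\nmid h$. Put $X_i=\gO$ if the first term other than $1$ in $d_i,d_{i+1},\ldots$ is at least $2$. In the remaining cases, put $X_i=\gB$ if $d_i=1$, and if $d_i=0$ put $X_i=\gAB$ or $\gA$ according as $X_{i+1}$ is or is not $\gO$. The sequence $\X=(X_i)$ is the \emph{gene} of the pair. The following is Conjecture 2(ii) of \cite{CDM4}, where $p$ is odd.

\begin{conj}\label{conjgene}
The deformation ring of a coherent pair is determined by its gene.
\end{conj}

A second conjecture involves the Kisin variety $\cV(\rhobar,\tau)$, which we recall in Section \ref{kv}. It is a \emph{stratified variety}, by which we mean a subvariety of some $(\PP^1_\F)^m$ together with a semicontinuous \emph{shape} function from its geometric points to $\{\mathrm I,\mathrm{II}\}^m$. Stratified varieties form a monoid under products. The type $\tau$ is called nondegenerate if some base $p$ digit of $\gamma-\gamma'$ modulo $q-1$ lies outside $\{0,1,p-2,p-1\}$. The following is Conjecture 1 of \cite{CDM3}.

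\begin{conj}\label{conjkv}
There is a map $R$ from stratified varieties to isomorphism classes of complete Noetherian $\OO$-algebras, taking products to completed tensor products, such that $R^\psi(\rhobar,\tau)\cong R(\cV(\rhobar,\tau))$ for every coherent pair with $\tau$ nondegenerate.
\end{conj}

The rings were computed for generic $\rhobar$ by Breuil and M\'ezard \cite{BM}, and in some nongeneric cases with small $f$ in \cite{CDM1,CDM2}. The numerical analogue of Conjecture \ref{conjkv}, with the ring replaced by a number of Serre weights, is proved in \cite{CDM3}. The strongest earlier result is due to Le Hung, M\'ezard and Morra \cite{LMM}. For $n=2$ and $K$ unramified they construct a local model which is independent of $p$. They show that it describes the deformation rings modulo $p$ when $p\ge7$, and in mixed characteristic when $p>16f+7$ (or $K=\Q_p$ and $p>7$). From this they deduce Conjecture \ref{conjgene} for $p>16f+7$, so for a given $p$ only finitely many fields are covered. We know of no earlier proof of Conjecture \ref{conjkv}.

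We will prove both conjectures with no relation between $p$ and $f$.

\begin{thm}\label{gene}
To each gene $\X$ are attached polynomials $F_1,\ldots,F_c\in\Z[t,T_1,\ldots,T_N]$ with the following property. For every prime $p$, including $2$, and every coherent pair with gene $\X$,
$$R(\rhobar,\tau)\sim\RR\bigl(\{T\in\mm^N: F_1(p,T)=\cdots=F_c(p,T)=0\}\bigr).$$
\end{thm}

The set on the right is described explicitly in Definition \ref{model}.

\begin{cor}
Conjecture \ref{conjgene} is true. It holds for $R(\rhobar,\tau)$ for all $p$, and for $R^\psi(\rhobar,\tau)$ for all odd $p$.
\end{cor}

\begin{proof}
If $R(\rhobar,\tau)$ is nonzero, it has dimension $f+5$ by Theorem 3.3.4 of \cite{Ki2}. When $p$ is odd, each lift of type $\tau$ is uniquely the twist of a lift with determinant $\psi$ by an unramified character with trivial reduction. Allowing for the three framing variables, $R(\rhobar,\tau)$ is then a power series ring in four variables over $R^\psi(\rhobar,\tau)$. Rings of the same dimension which are related by $\sim$ are isomorphic, by Lemma \ref{rings}(4) below.
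\end{proof}

To describe the rings in Conjecture \ref{conjkv}, put $B(y)=\mat1y0p$ and $s=\mat0110$, and let $\W=\W_0\cdots\W_{m-1}$ be a word in the four letters $\lb,\lc,+,-$. Starting from the line $\ell_0=\la(0,1)\ra$ in $\Qpbar^2$, make one choice for each letter:
\begin{itemize}
\item if $\W_j=\lb$, choose $y_j\in\mm$ and put $\ell_{j+1}=B(y_j)\ell_j$;
\item if $\W_j=\lc$, choose $y_j\in\mm$ and put $\ell_{j+1}=B(y_j)s\ell_j$;
\item if $\W_j=\pm$, choose $N_j\in\Mat_2(\mm)$ with $N_j\ell_j=0$ and $\tr N_j=p$, and put $\ell_{j+1}=\ell_j$ for $+$ and $\ell_{j+1}=\im N_j$ for $-$.
\end{itemize}
We require that $\ell_m=\la(1,z)\ra$ with $z\in\mm$. Let $\Sigma_\W$ be the set of all resulting tuples $(y_j,N_j,z)$, and put $R_\W=\RR(\Sigma_\W)$.

\begin{thm}\label{kisin}
Conjecture \ref{conjkv} is true. Its conclusion holds for every odd $p$ and every coherent pair whose gene contains $\gO$. If $\cV(\rhobar,\tau)$ is nonempty, then $R^\psi(\rhobar,\tau)$ is the completed tensor product of rings $R_\W$, for words of total length $f$ which can be read from $\cV(\rhobar,\tau)$.
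\end{thm}

Independence of $p$ is not special to dimension two or to unramified fields. By a \emph{pattern} we mean a choice, for each $j\in\Z/f\Z$, of a block diagonal Levi subgroup $H_j\subset\GL_n$ and of integers $0\le\mu_{j,ab}\le n(e+1)$ for $1\le a,b\le n$. For given $n,e,f$ there are finitely many patterns, and they do not involve $p$. Number the embeddings of the residue field of $K$ as $\iota_j=\iota_0\circ\mathrm{Frob}^{-j}$, and write $\kappa\mid j$ if $\kappa$ induces $\iota_j$. Consider the tuples $(P_j)$ of matrices in $\Mat_n(\Qpbar[v])$, of degree at most $n^2(e+1)$, such that
\begin{equation}\label{pattern}
\begin{split}
&\rank P_j(\kappa(\pi))\le n-r_\kappa\quad\text{whenever }\kappa\mid j+1,\text{ and}\\
&\text{for some }(h_j)\in\textstyle\prod_j H_j(\Qpbar),\quad\ord_v(h_{j+1}^{-1}P_jh_j)_{ab}\ge\mu_{j,ab}\quad\text{for all }j,a,b.
\end{split}
\end{equation}
The \emph{model} of the pattern is the Zariski closure of this set in affine space over $\OO$.

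\begin{thm}\label{rankn}
Let $n\ge2$ and $p\ge n(e+1)$, and let $f$, $\rhobar$, $r$ and the tame type $\tau$ be arbitrary. If $R(\rhobar,\tau,r)\neq0$, then $R(\rhobar,\tau,r)\sim\widehat\OO_{Z,x}$ for the model $Z$ of some pattern and some $x\in Z(\F)$.
\end{thm}

\begin{remark}
For $n=2$ and $e=1$, Theorem \ref{rankn} applies to all $p\ge5$, and includes reducible $\rhobar$ and cuspidal $\tau$. We do not treat those cases when $p\le3$. We also do not compare our rings with the candidate for the generic fibre that is built from blow-ups in \cite{CDM2}.
\end{remark}

\begin{example}
Let $p$ be odd, and take $\gamma=p^{f-1}$, $\gamma'=0$ and $h=p^{f-1}+\frac{q-1}{p-1}$. The gene is $(\gA,\ldots,\gA,\gAB,\gO,\gB,\ldots,\gB)$, and Section \ref{kv} gives the single word $\lb\cdots\lb$. The only equation is $z(y_0+py_1+\cdots+p^{f-1}y_{f-1})=p^f$, so
$$R^\psi(\rhobar,\tau)\cong\OO[[X,Y,Z_1,\ldots,Z_{f-1}]]/(XY-p^f)$$
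for every $f$. For $f=2$ this is the ring found in \cite{CDM1}. It is observed in \cite{LMM} that singularities of this form force an argument by congruences to work modulo a power of $p$ growing with $f$.
\end{example}

The three theorems are proved in Sections \ref{ranktwo}, \ref{kv} and \ref{general}, after common preparations in Sections \ref{defthy}--\ref{ident}.

\section{Deformation theory}\label{defthy}

\subsection{Review of Kisin modules with descent data}

Let $K_\infty$ be generated over $K$ by a compatible system of $p$-power roots of $\pi$, and let $G_\infty$ be its absolute Galois group. Let $A$ be a finite local $\OO$-algebra, for instance $\OO'$. An \'etale $\varphi$-module over $A$ consists of free modules $D_j$, $j\in\Z/f\Z$, over the $p$-adic completion of $A((v))$, and of maps $\varphi:D_j\to D_{j+1}$ which are semilinear for $v\mapsto v^p$ and take bases to bases. Bases $\e_j$ give matrices $P_j$ by $\varphi(\e_j)=\e_{j+1}P_j$, and the bases $\e_jg_j$ give the matrices $g_{j+1}^{-1}P_j\varphi(g_j)$.

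By Fontaine \cite{Fo}, these objects are anti-equivalent to representations of $G_\infty$ on finite free $A$-modules. We write $D(\rho)$ for the module attached to $\rho|_{G_\infty}$. In this normalization, a module over $\F$ with basis $\eps_i\in D_{i\bmod f}$, $i\in\Z/cf\Z$, and
\begin{equation}\label{monomial}
\varphi(\eps_i)=v^{d_i}\eps_{i+1}
\end{equation}
corresponds to the induction of an unramified twist of $\omega_{cf}^{\,\sum d_ip^{cf-1-i}}$.

Choose a tame Galois extension $K'/K$, obtained by adjoining $\pi^{1/e'}$ to an unramified extension, such that $\tau$ is trivial on $I_{K'}$. Let $k'$ be its residue field, and put $K'_\infty=K'K_\infty$ and $u=v^{1/e'}$. Then $G_K=G_{K'}G_\infty$, and $\Delta=\Gal(K'/K)=\Gal(K'_\infty/K_\infty)$ acts on $W(k')[[u]]$. Let $\mathcal E(v)$ be the Eisenstein polynomial of $\pi$. We use the following two results. They are due to Kisin \cite{Ki1} and Breuil \cite[Theorem 3.4.3]{Br} for odd $p$, and to Kim \cite{Kim} (see also \cite{Lau,Liu}) for $p=2$.
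\begin{enumerate}
\item[(K1)] The $p$-divisible groups over $\OO_{K'}$ are anti-equivalent to finite free $W(k')[[u]]$-modules $\M$ with a map $\varphi^*\M\to\M$ whose cokernel is killed by $\mathcal E(v)$. Their Tate modules are exactly the lattices in crystalline representations with weights in $\{0,1\}$. The module $\M$ is the unique such lattice in the \'etale $\varphi$-module of the Tate module. The contravariant crystalline module is $\M/u\M[1/p]$, and the Hodge filtration is the kernel of $\varphi^*\M[1/p]\to\M[1/p]$ modulo $\mathcal E(v)$.
\item[(K2)] Restriction from $G_{K'}$ to $G_{K'_\infty}$ is fully faithful on generic fibres of finite flat commutative group schemes of $p$-power order, and hence on Tate modules of $p$-divisible groups.
\end{enumerate}

\begin{lemma}\label{agree}
Suppose two actions of $G_K$ on a finite $\Z_p$-module are both finite flat over $K'$ and agree on $G_\infty$. Then they are equal.
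\end{lemma}

\begin{proof}
By (K2) the identity map is $G_{K'}$-equivariant, and $G_K=G_{K'}G_\infty$.
\end{proof}

For $x\in(\frac1{e'}\Z)^n$ write $v^x=\diag(v^{x_1},\ldots,v^{x_n})$. The \emph{width} of $x$ is $\max x_a-\min x_a$. We call a matrix \emph{integral} if it involves no negative powers of $u$.

\begin{defn}
Fix \emph{weights} $x_j\in(\frac1{e'}\Z)^n$ for $j\in\Z/f\Z$. A tuple of matrices $(P_j)$ over $\OO'((v))$ is \emph{admissible} if for all $j$:
\begin{enumerate}
\item[(A1)] $C_j=v^{x_{j+1}}P_jv^{-px_j}$ is integral, that is, $\ord_v(P_j)_{ab}\ge px_{j,b}-x_{j+1,a}$;
\item[(A2)] $\rank P_j(\kappa(\pi))\le n-r_\kappa$ whenever $\kappa\mid j+1$;
\item[(A3)] the reduction of $\det C_j$ modulo $\mm$ has $v$-adic order $\sum_{\kappa\mid j+1}r_\kappa$.
\end{enumerate}
A basis of an \'etale $\varphi$-module is admissible if its tuple of matrices is.
\end{defn}

The next statement is the usual description of Kisin modules with tame descent data in an eigenbasis; compare \cite{CL} and \cite[Section 5]{LLLM}.

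\begin{prop}\label{dictionary}
The type $\tau$ determines multisets $\Xi_j$ of $n$ elements of $\frac1{e'}\Z/\Z$ with the following property. Let $x_j$ be any lifts of the $\Xi_j$. An \'etale $\varphi$-module over $\OO'$ is $D(\rho)$ for some $\rho:G_K\to\GL_n(\OO')$ of type $(\tau,r)$ if and only if it has an admissible basis. In such a basis, $\mathcal E(v)C_j^{-1}$ is integral. A summand $\omega_f^\gamma$ of $\tau$ contributes $p^j\gamma/(p^f-1)$ to $\Xi_j$.
\end{prop}

\begin{proof}
Given $\rho$, let $\M$ be attached to $\rho|_{G_{K'}}$ by (K1). It is stable under $\OO'$ and $\Delta$ by uniqueness, and each of its components is free over $\OO'[[u]]$. The group $\Gal(K'/K(\pi^{1/e'}))$ permutes the components above $\iota_j$ simply transitively. The inertia subgroup of $\Delta$ is cyclic of order prime to $p$, and it acts on each component modulo $u$ through the dual of $\tau$. Each component therefore has a basis of eigenvectors. These can be written $v^{-x_{j,a}}\e_{j,a}$, with $\e_j$ a basis of $D(\rho)_j$, and the class of $x_{j,a}$ modulo $\Z$ corresponds to the eigencharacter. This defines $\Xi_j$. Formula \eqref{monomial}, applied to a character of finite order, gives the last assertion.

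The matrix of $\varphi$ on $\M$ is $C_j$. Its cokernel is killed by $\mathcal E(v)=\prod_{\kappa\mid j+1}(v-\kappa(\pi))$, and its corank at $v=\kappa(\pi)$ is $r_\kappa$. This gives (A1)--(A3).

Conversely, take an admissible basis, and define $\M$ by the same formulas. By (A2), $\det C_j$ is divisible by $\prod(v-\kappa(\pi))^{r_\kappa}$, and by (A3) the quotient is a unit. The elementary divisors of $C_j$ then have at most simple zeros, so $\mathcal E(v)C_j^{-1}$ is integral by Weierstrass division. By (K1), the action of $G_{K'_\infty}$ extends to a Barsotti-Tate action of $G_{K'}$. By (K2), this action is $\OO'$-linear and compatible with conjugation by $G_\infty$. The two actions therefore define a representation of $G_K$, and (K1) shows that it has type $(\tau,r)$.
\end{proof}

\subsection{Rings of functions}

By a \emph{polydisc} we mean the formal spectrum of a power series ring over $\OO$ in finitely many variables. The ring $\RR(\Sigma)$ makes sense for any Galois-stable set of $\Zpbar$-points of a polydisc. All sets below are Galois-stable. We write $\Sigma\cong\Sigma'$ if there are morphisms of the ambient polydiscs which induce inverse bijections between $\Sigma$ and $\Sigma'$.

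\begin{lemma}\label{rings}
\begin{enumerate}
\item If $\Sigma\cong\Sigma'$, or if $\Sigma'$ is the image of $\Sigma$ under a closed immersion of polydiscs, then $\RR(\Sigma)\cong\RR(\Sigma')$.
\item $\RR(\Sigma\times\Sigma')=\RR(\Sigma)\widehat\otimes_\OO\RR(\Sigma')$. In particular $\RR(\Sigma\times\mm^N)\sim\RR(\Sigma)$.
\item Let $Y$ be a closed subvariety of affine space over $E$, and let $Z$ be its closure over $\OO$. If $\Sigma$ is the set of points of $Y$ reducing to $x\in Z(\F)$, then $\RR(\Sigma)=\widehat\OO_{Z,x}$.
\item If $A\sim B$ and $\dim A=\dim B$, then $A\cong B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), a torsion-free profinite $\OO$-module is a product of copies of $\OO$, so completed tensor product with it preserves products and injections. Hence $\RR(\Sigma)\widehat\otimes\RR(\Sigma')$ embeds in $\prod\OO_x\otimes\OO_y$, where $\OO_x$ and $\OO_y$ are the rings of integers of the fields of definition of $x\in\Sigma$ and $y\in\Sigma'$. These tensor products are reduced and flat, and by Galois stability their $\Zpbar$-points lie in $\Sigma\times\Sigma'$.

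For (3), $\widehat\OO_{Z,x}$ is flat over $\OO$, and it is reduced by excellence. Its $\Zpbar$-points are therefore dense.

Part (4) is the power-invariance of local rings (compare \cite{Ha}). It suffices to treat $C=A[[X]]=B[[Y]]$. One of $X$, $Y$, $X+Y$ has the property that its derivatives $\partial/\partial X$ and $\partial/\partial Y$ are both units. The quotient of $C$ by this element is isomorphic both to $A$ and to $B$.
\end{proof}

\subsection{Strategy of the proof}

The reduction of the Kisin module of a lift depends on the lift. Following \cite{LMM}, we pass to the span of an admissible basis, which forgets a flag in each component and whose reduction will be independent of the lift. We must then classify matrices up to $\varphi$-conjugation by the first congruence subgroup $\Gamma$. In \cite{PR,LLLM,LMM} the orbits of $\varphi$-conjugation are identified with those of left multiplication, which is possible only modulo a bounded power of $p$.

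We do not compare orbits. We show that in the formally smooth space of \emph{all} matrices, one polydisc is a slice for both actions. The matrices of interest form a set stable under both, so the two quotients of this set are the same subset of the polydisc. Thus no approximation has to be lifted, and $f$ plays no role.

\section{A slice lemma}\label{slices}

Fix matrices $\Pb_j\in\GL_n(\F((v)))$ and integers $\alpha_j$ such that $v^{-\alpha_j}\Pb_j$ is integral. Let $\Db$ be the corresponding \'etale $\varphi$-module, and let $L=(L_j)$ be the $\F[[v]]$-span of its standard basis. We will consider two hypotheses:
\begin{enumerate}
\item[(H1)] $v^{\alpha_j+p-1}\Pb_j^{-1}$ is integral for every $j$;
\item[(H2)] no nonzero endomorphism of $\Db$ maps $L$ into $vL$.
\end{enumerate}
Put $\fg=\prod_j\Mat_n(\F[[v]])$. For $Y\in\fg[1/v]$ put $(\partial Y)_j=Y_{j+1}\Pb_j-\Pb_j\varphi(Y_j)$.

\begin{lemma}\label{linear}
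Assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item The map $\partial$ is a bijection from $v\fg$ onto $\prod_jv\Mat_n(\F[[v]])\Pb_j$.
\item If $v^{-\alpha_j}(\partial Y)_j$ is integral for all $j$, then $Y\in\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $S_j=v^{-\alpha_j}\Pb_j$ and $Q_j=v^{p-1}S_j^{-1}$ are integral. Define $\Psi$ by $(\Psi Y)_{j+1}=v^{1-p}S_j\varphi(Y_j)Q_j$, so that $(\partial Y)_j=(Y-\Psi Y)_{j+1}\Pb_j$. We have $\Psi(v^c\fg)\subset v^{pc-p+1}\fg$. Thus $\Psi$ preserves $v\fg$, and $1-\Psi$ is bijective on $v^2\fg$. On the finite-dimensional quotient $v\fg/v^2\fg$, the map $\Psi$ induces
$$\theta:(Y_j)\mapsto(Y'_j),\qquad Y'_{j+1}=S_j(0)\,Y_j\,Q_j(0).$$
The kernel of $1-\theta$ is isomorphic to the kernel of $1-\Psi$ on $v\fg$, which is zero by (H2). So $1-\theta$ is bijective, and (1) follows.

In (2), multiplication by $Q_j$ shows that $Q_jY_{j+1}S_j-v^{p-1}\varphi(Y_j)$ is integral. Suppose the largest order of a pole of the $Y_j$ is $c\ge1$. Then $pc-(p-1)\le c$, so $c=1$. The residues $Y^-_j$ then satisfy $Y^-_j=Q_j(0)Y^-_{j+1}S_j(0)$. This says that $(Y_j^-)$ is fixed by the transpose of $\theta$ for the pairing $\sum_j\tr(Y_jY'_j)$. Since $1-\theta$ is bijective, the residues vanish, a contradiction.
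\end{proof}

For a complete Noetherian local $\OO$-algebra $A$ with residue field $\F$, define
\begin{align*}
\cP(A)&=\{(P_j): P_j\in v^{\alpha_j}\Mat_n(A[[v]])\text{ lifts }\Pb_j\},\\
\cG(A)&=\{(g_j): g_j\in\GL_n(A[[v]])\text{ lifts }1\},\\
\Gamma(A)&=\{(g_j)\in\cG(A): g_j\equiv1\bmod v\}.
\end{align*}
An $\OO'$-point of one of these functors means a point with values in the subring of $\OO'$ whose residues lie in $\F$.

The subspace $\prod_jv\Mat_n(\F[[v]])\Pb_j$ has finite codimension in $\prod_jv^{\alpha_j}\Mat_n(\F[[v]])$. Lift a basis of a complement to elements $W_1,\ldots,W_N$ of $\prod_jv^{\alpha_j}\Mat_n(\OO[[v]])$, and choose $P^0\in\cP(\OO)$. We obtain a polydisc
$$\cW(A)=\{P^0+\textstyle\sum t_iW_i: t_i\in\mm_A\}\subset\cP(A).$$

\begin{prop}\label{slice}
The map $\Gamma\times\cW\to\cP$ sending $(g,P)$ to $(g_{j+1}P_j)$ is an isomorphism of functors. Under {\rm(H1)} and {\rm(H2)}, so is the map sending $(g,P)$ to $(g_{j+1}P_j\varphi(g_j)^{-1})$.
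\end{prop}

\begin{proof}
It is enough to treat Artinian $A$, and we use induction on its length. Let $I$ be an ideal of length one. For both $\Gamma\times\cW$ and $\cP$, reduction from $A$ to $A/I$ is surjective, and each fibre is a torsor under the tensor product of $I$ with the tangent space. So it suffices to check that the maps on tangent spaces are bijective. These maps are $(Y,W)\mapsto(Y_{j+1}\Pb_j)_j+W$ and $(Y,W)\mapsto\partial Y+W$, with $Y\in v\fg$. The first is bijective by the choice of $\cW$, and the second by Lemma \ref{linear}(1).
\end{proof}

In particular the quotient $\Gamma\backslash\cP$ by left multiplication is always a polydisc.

\section{Identification of the deformation ring}\label{ident}

Fix $\rhobar$, $\tau$ and $r$, and lifts $x_j$ of the $\Xi_j$ of width less than $1$. Fix a basis of $\Db=D(\rhobar)$, with matrices $\Pb_j$ and span $L$. Fix integers $\alpha_j$ such that $v^{-\alpha_j}P_j$ is integral for $P=\Pb$ and for every $P$ satisfying (A1). Let $\cS$ be the set of $P\in\cP(\OO')$, for varying $\OO'$, such that $(g_{j+1}^{-1}P_j\varphi(g_j))$ is admissible for some $g_j\in\GL_n(\OO'[[v]])$. We call $(g_j)$ a \emph{witness} for $P$. By definition $\cS$ is stable under $\varphi$-conjugation by $\cG$.

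\begin{lemma}\label{stable}
If $(g_j)$ is a witness for $P$, then the constant tuple $(g_j(0))$ is a witness for $(\gamma_jP_j)$, for all $\gamma_j\in1+v\Mat_n(\OO'[[v]])$. In particular $\cS$ is stable under left multiplication by $\Gamma$.
\end{lemma}

\begin{proof}
The widths are less than $1$. So admissibility is preserved when each matrix is multiplied on the left by an element of $1+v\Mat_n(\OO'[[v]])$ and on the right by an element of $1+v^p\Mat_n(\OO'[[v]])$. The matrices $g_{j+1}^{-1}P_j\varphi(g_j)$ and $g_{j+1}(0)^{-1}\gamma_jP_jg_j(0)$ are related in this way.
\end{proof}

From now on witnesses will be constant. Let $\Sigma=\Gamma\backslash\cS$, a set of points of the polydisc $\Gamma\backslash\cP$. It may be identified with $\cS\cap\cW$.

\begin{thm}\label{local}
Assume {\rm(H1)} and {\rm(H2)}, and that $R=R(\rhobar,\tau,r)$ is nonzero. Assume also:
\begin{enumerate}
\item[(H3)] for every lift $\rho$ of type $(\tau,r)$, the reduction of every admissible basis of $D(\rho)$ spans the scalar extension of $L$.
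\end{enumerate}
Then $R\sim\RR(\Sigma)$.
\end{thm}

\begin{proof}
Let $\cP^\square$ classify a point of $\cP$ together with a basis of the associated representation of $G_\infty$ lifting the given basis of $\rhobar$. Define $\cW^\square$ and $\cS^\square$ similarly. Then $\cW^\square$ is the product of $\cW$ with a polydisc of dimension $n^2$, and $\cS^\square\cap\cW^\square\cong\Sigma\times\mm^{n^2}$.

The group $\cG$ acts on $\cP^\square$ by $\varphi$-conjugation. The action is free, because a representation with a basis has no automorphisms. By Proposition \ref{slice} the quotient by $\Gamma$ is $\cW^\square$, so the smooth formal group $\cG/\Gamma$ acts freely on $\cW^\square$. Choose a closed sub-polydisc $\cU\subset\cW^\square$ whose tangent space is complementary to that of the orbit of the closed point. The action map $\cG/\Gamma\times\cU\to\cW^\square$ is then an isomorphism. Since $\cS^\square$ is stable under $\cG$, we obtain
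$$\Sigma\times\mm^{n^2}\cong\mm^{n^2f}\times(\cS^\square\cap\cU).$$
It remains to prove that $R\cong R'$, where $R'=\RR(\cS^\square\cap\cU)$.

Let $R_\infty$ be the profinite, possibly non-Noetherian, ring which pro-represents lifts of $\rhobar|_{G_\infty}$. We claim that the natural maps from $R_\infty$ to $R'$ and to $R$ are surjective. By compactness it suffices to show that they induce injections on tangent spaces.

Suppose a tangent vector to $\cU$ gives the trivial lift. It is then obtained from the trivial deformation by a change of basis $1+\epsilon Y$ with $Y\in\fg[1/v]$, and $v^{-\alpha_j}(\partial Y)_j$ is integral. By Lemma \ref{linear}(2) we have $Y\in\fg$. So the vector is tangent to the orbit, and it is zero. This proves the claim for $R'$.

For $R$, note that every open ideal contains the intersection of the kernels of finitely many lifts of type $(\tau,r)$, again by compactness. The representation over any finite quotient of $R$ is thus a subquotient of the Tate module of a $p$-divisible group over $\OO_{K'}$. It is finite flat over $K'$, by scheme-theoretic closure. Lemma \ref{agree} now shows that a tangent vector which is trivial on $G_\infty$ is trivial.

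Each of $R$ and $R'$ is therefore the quotient of $R_\infty$ by the intersection of the kernels of a set of $\Zpbar$-points. We finish by showing that the two sets agree.

Let $\rho$ be a lift of type $(\tau,r)$, and choose an admissible basis of $D(\rho)$. By (H3), a change of basis in $\prod_j\GL_n(\OO'[[v]])$ makes it lift the chosen basis of $\Db$. So $\rho|_{G_\infty}$ comes from a point of $\cS^\square$, which $\cG$ moves into $\cU$. Conversely, by Proposition \ref{dictionary}, a point of $\cS^\square\cap\cU$ gives a representation of $G_\infty$ which extends to a representation $\rho$ of $G_K$ of type $(\tau,r)$. The reduction of $\rho$ agrees with $\rhobar$ on $G_\infty$. Both are finite flat over $K'$, the latter because $R\ne0$. By Lemma \ref{agree}, $\rho$ lifts $\rhobar$.
\end{proof}

To check (H3) we use valuations. Let $\F'/\F$ be finite. A basis $\e_j$ of $\Db\otimes\F'$ and weights $x_j$ define
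$$\nu\Bigl(\sum_ay_a\e_{j,a}\Bigr)=\min_a\,(\ord_vy_a+x_{j,a}).$$
If $C_j$ and $v^eC_j^{-1}$ are integral, as they are for the reduction of an admissible basis, then
\begin{equation}\label{ineq}
p\,\nu(y)\le\nu(\varphi y)\le p\,\nu(y)+e .
\end{equation}

\begin{lemma}\label{close}
Let $\nu$ and $\nu'$ be defined by two choices of bases and weights. If $p\nu(y)\le\nu(\varphi y)$ and $\nu'(\varphi y)\le p\nu'(y)+c$ for all $y$, then $\nu\le\nu'+c/(p-1)$.
\end{lemma}

\begin{proof}
The supremum $\delta$ of $\nu-\nu'$ on nonzero vectors of all the components is finite. We have $p\nu(y)\le\nu'(\varphi y)+\delta\le p\nu'(y)+c+\delta$, so $p\delta\le c+\delta$.
\end{proof}

\section{Rank $2$ calculations}\label{ranktwo}

Let $(\rhobar,\tau)$ be a coherent pair, with $p$ any prime, and take $\pi=-p$. After twisting by characters of finite order, we may assume that $\gamma'=0$, and that $\Db$ is given by \eqref{monomial} with $c=2$ and the digits \eqref{digits}. Let $L_j$ be spanned by $\eps_j$ and $\eps_{j+f}$.

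\subsection{Lattices}

Put $\zeta_i=\sum_{c\ge0}d_{i+c}\,p^{-c-1}$. The digits are not all equal, so $0<\zeta_i<1$ and $\zeta_i\ne\frac1{p-1}$. Moreover $X_i=\gO$ if and only if $\zeta_i>\frac1{p-1}$. Since $p\zeta_i=d_i+\zeta_{i+1}$, the valuation $\zeta$ defined by the basis $\eps_i$ and the weights $\zeta_i$ satisfies $\zeta(\varphi y)=p\zeta(y)$. For $j\in\Z/f\Z$ set
$$\sigma_j=\zeta_j+\zeta_{j+f}-\tfrac1{p-1},\qquad k_j=p\sigma_j-\sigma_{j+1}=d_j+d_{j+f}-1 .$$
Modulo $\Z$ we have $\zeta_i\equiv p^ih/(q^2-1)$, so coherence gives $\sigma_j\equiv p^j\gamma/(q-1)\not\equiv0$. We may therefore take $x_j=(0,\sigma_j)$ as weights.

\begin{lemma}\label{lattice}
Let $(\e_{j,1},\e_{j,2})$ be a basis of $\Db\otimes\F'$ satisfying {\rm(A1)} and {\rm(A3)}.
\begin{enumerate}
\item It spans $L_j\otimes\F'$.
\item At most one of $X_j$, $X_{j+f}$ is $\gO$.
\item If $X_i=\gO$ with $i\equiv j\pmod f$, then $\e_{j,2}$ is proportional to $\eps_i$ modulo $v$.
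\end{enumerate}
\end{lemma}

\begin{proof}
Here $\det C_j$ has order $1$, so \eqref{ineq} holds with $e=1$. Lemma \ref{close} gives $\nu\le\zeta\le\nu+\frac1{p-1}$. A vector outside $L_j\otimes\F'$ has $\zeta\le\max(\zeta_j,\zeta_{j+f})-1$, which is less than both $0$ and $\sigma_j$. So both basis vectors lie in $L_j\otimes\F'$. Let $c_j$ be the order of their determinant with respect to $\eps_j,\eps_{j+f}$. Condition (A3) says that $pc_j=c_{j+1}$ for all $j$, so $c_j=0$. This proves (1).

Next, $\min(\zeta_j,\zeta_{j+f})\le\zeta(\e_{j,1})\le\frac1{p-1}$, which gives (2). In (3) we have $\zeta(\e_{j,2})\ge\sigma_j>\zeta_{i+f}$, so the coefficient of $\eps_{i+f}$ in $\e_{j,2}$ is divisible by $v$.
\end{proof}

If $X_j=X_{j+f}=\gO$ for some $j$, then $R(\rhobar,\tau)=0$, and Theorem \ref{gene} holds with $F_1=1$. Assume from now on that this does not happen. Then $0<|\sigma_j|<1$ for all $j$.

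Call $j$ \emph{pinned} if one of $X_j,X_{j+f}$ is $\gO$. Let $\eta_j$ be the sign of $\sigma_j$. If $j$ is pinned, then $\eta_j=+$ and $k_j\ge0$. If not, then $d_j$ and $d_{j+f}$ lie in $\{0,1\}$ and are read from the gene, so $k_j\in\{-1,0,1\}$. In that case the relation $p\sigma_j=k_j+\sigma_{j+1}$ shows that $\eta_j$ is the sign of $k_j$ if $k_j\neq0$, and that $\eta_j=\eta_{j+1}$ if $k_j=0$. The $k_j$ are not all zero, so the gene determines all the signs, by a rule which does not involve $p$.

\subsection{The set attached to a gene}

Let $\Lambda_j$ be the plane with basis $\eps_j,\eps_{j+f}$. We regard $P_j$ as a Laurent series of linear maps $\Lambda_j\to\Lambda_{j+1}$. Determinants are taken in the bases $(\eps_i,\eps_{i+f})$ and $(\eps_{i+1},\eps_{i+1+f})$.

We join $j$ to $j+1$ by an \emph{edge}, which has a kind and a base map $\Mb_j:\Lambda_j\to\Lambda_{j+1}$.
\begin{itemize}
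\item If $j$ is pinned or $k_j=0$, the edge has kind $0$. The map $\Mb_j$ kills one basis vector, and sends the other, $\eps_i$, to $\eps_{i+1}$. A vector whose letter is not $\gO$ is killed if and only if that letter is $\gB$.
\item Otherwise the edge has kind $\eta_j\eta_{j+1}\in\{+,-\}$, and $\Mb_j\eps_i=\eps_{i+1}$ for both basis vectors.
\end{itemize}
Each kind of edge carries \emph{data}, and the data define a \emph{relation} between lines $\ell\subset\Lambda_j$ and $\ell'\subset\Lambda_{j+1}$. In the following table $M\equiv\Mb_j$, $w\equiv1$ and $N\equiv0$ modulo $\mm$, where $w$ is a scalar and $N$ is an endomorphism of $\Lambda_j$.
\begin{equation}\label{table}
\begin{array}{c|l|l}
\text{kind}&\text{data}&\text{relation}\\ \hline
0&(M,w),\ \det M=pw&M\ell\subset\ell'\\
+&(M,N),\ \tr N=p&N\ell=0,\ M\ell\subset\ell'\\
-&(M,N),\ \tr N=p&N\ell=0,\ \im(MN)\subset\ell'
\end{array}
\end{equation}

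\begin{defn}\label{model}
Let $\Sigma(\X)$ be the set of tuples of data on the $f$ edges for which there are lines $\ell_j\subset\Lambda_j$ over $\Qpbar$ such that:
\begin{itemize}
\item $\ell_j=\la\eps_i\ra$ whenever $i\equiv j\pmod f$ and $X_i=\gO$;
\item the relation of the $j$th edge holds for $(\ell_j^*,\ell_{j+1})$.
\end{itemize}
Here $\ell_j^*=\ell_j$, unless $j$ is pinned and $\eta_{j+1}=-$, in which case $\ell^*_j$ is the other coordinate line.
\end{defn}

Take $\alpha_j=\min(k_j,0)$, and let $\cS$ and $\Sigma$ be as in Section \ref{ident}.

\begin{prop}\label{compute}
We have $\Sigma\cong\Sigma(\X)\times\mm^N$ for some $N$.
\end{prop}

\begin{proof}
For the weights $(0,\sigma_j)$, condition (A1) says that the matrix has the form
\begin{equation}\label{form}
A\cdot\diag(1,v^{k_j}),\qquad
A=\begin{pmatrix}a&vb\\c&d\end{pmatrix}\text{ if }\eta_{j+1}=+,\quad
A=\begin{pmatrix}a&b\\vc&d\end{pmatrix}\text{ if }\eta_{j+1}=-,
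\end{equation}
with $a,b,c,d$ integral. In particular our choice of $\alpha_j$ is allowed. Condition (A2) says that $\det P_j(-p)=0$, and (A3) holds for every lift of $\Pb$.

Given a witness $(g_j)$, let $\ell_j$ be spanned by the column of $g_j$ of larger weight. This is the second column if $\eta_j=+$ and the first if $\eta_j=-$. Whether $(g_j)$ is a witness depends only on these lines.

Since $\Pb_j\eps_i=v^{d_i}\eps_{i+1}$, we can take $\cW$ to consist of those $P$ for which $P_j\eps_i$ has degree at most $d_i$ for all $i$. Let $P\in\cS\cap\cW$.

We first normalize the lines at pinned indices. Suppose $X_i=\gO$ with $i\equiv j$, and put $i'=i+f$. By Lemma \ref{lattice}(3), $\ell_j=\la\eps_i+t_j\eps_{i'}\ra$ with $t_j\in\mm$. Let $\Pi$ be the coefficient of $v^{d_{i'}}$ in $P_j$, so that $\Pi\eps_{i'}\equiv\eps_{i'+1}$ modulo $\mm$. There are two cases.
\begin{itemize}
\item If $d_i\ge2$, then $k_j>d_{i'}$, and \eqref{form} gives $\Pi\ell_j=0$. The coefficient of $\eps_{i'+1}$ in this equation expresses $t_j$ as a power series in the coordinates of $P$.
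\item If $d_i=1$, then $k_j=d_{i'}$ and $X_{i+1}=\gO$, and \eqref{form} gives $\Pi\ell_j\subset\ell_{j+1}=\la\eps_{i+1}+t_{j+1}\eps_{i'+1}\ra$. This expresses $t_j$ as a power series in $t_{j+1}$ and the coordinates of $P$.
\end{itemize}
Every string of digits $1$ with letter $\gO$ ends at a digit at least $2$. So all the $t_j$ are power series in the coordinates of $P$. The changes of basis $\eps_i\mapsto\eps_i+t\eps_{i'}$, for $t\in\mm$, preserve $\cS$. They also preserve $\cW$, because $d_{i'}\le d_i$. Hence $\Sigma$ is the product of a polydisc and the subset on which all $t_j$ vanish. We describe this subset one edge at a time.

Suppose the edge has kind $0$. If $j$ is pinned, we may take the columns of $g_j$ to be $\eps_{i'},\eps_i$, and we divide $P_j\eps_i$ by $v^{k_j}$. If $j$ is not pinned, then $k_j=0$ and we leave $P_j$ alone. In both cases we get a matrix with one constant column and one column of degree one. Its constant term $M$ lifts $\Mb_j$, and its determinant is $\det M+wv$ with $w\equiv1$. The two coefficients of $v$ in the matrix can be replaced, as coordinates, by $w$ and the off-diagonal one. Condition \eqref{form} becomes $M\ell_j^*\subset\ell_{j+1}$, and (A2) becomes $\det M=pw$. The off-diagonal coefficient of $v$ is unconstrained.

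Suppose the edge has kind $\pm$. Then $d_j=d_{j+f}$, and $P_j=v^{d_j}M(1+N/v)$ for unique $M\equiv\Mb_j$ and $N\equiv0$. By \eqref{form}, the matrix of $M+MN/v$ in the bases $g_j$, $g_{j+1}$ must have the following form:
$$\begin{array}{c|cc}
&\text{kind }+&\text{kind }-\\ \hline
k_j=1\rule{0pt}{16pt}&\mat{a/v}{vb}{c/v}{d}&\mat{a/v}{b}{c}{d}\\[8pt]
k_j=-1&\mat{a}{b/v}{vc}{d/v}&\mat{a}{b}{c}{d/v}
\end{array}$$
These are exactly the relations in \eqref{table}. They imply $\det N=0$, and then (A2) becomes $\tr N=p$.
\end{proof}

\subsection{Proof of Theorem \ref{gene}}

Hypothesis (H1) holds: all $d_i\le p-1$, and $\alpha_j=-1$ only when $d_j=d_{j+f}=0$. The representation $\rhobar$ is tame, and $G_\infty$ surjects onto the tame quotient of $G_K$. So $\rhobar|_{G_\infty}$ is absolutely irreducible, which gives (H2). Lemma \ref{lattice}(1) gives (H3). If $R(\rhobar,\tau)\ne0$, then Theorem \ref{local} and Proposition \ref{compute} yield
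\begin{equation}\label{answer}
R(\rhobar,\tau)\sim\RR(\Sigma(\X)).
\end{equation}

This remains true if $R(\rhobar,\tau)=0$, because $\Sigma$ is then empty. Indeed, a point of $\Sigma$ gives a representation of type $\tau$ whose reduction agrees with $\rhobar$ on $G_\infty$. That reduction is irreducible, hence tame, hence equal to $\rhobar$.

Finally, replace $p$ by a variable $t$ in \eqref{table}, and forget the congruences. The tuples $(t,\text{data})$ for which lines as in Definition \ref{model} exist form a closed subset of an affine space over $\Q$, since $(\PP^1)^f$ is proper. This subset depends only on $\X$. Take equations $F_1,\ldots,F_c$ for it with integer coefficients, in coordinates $T$ centred at $M=\Mb_j$, $w=1$, $N=0$. Then $\Sigma(\X)$ is the set appearing in Theorem \ref{gene}. \qed

\section{Kisin varieties}\label{kv}

We keep the notation of Section \ref{ranktwo}, with $p$ odd. The geometric points of the Kisin variety $\cV=\cV(\rhobar,\tau)$ are the Kisin modules with descent data in $\Db$ of the given type. In our terms they are the modules spanned by $v^{-x_{j,a}}\e_{j,a}$, for bases satisfying (A1) and (A3). By Lemma \ref{lattice}, the $j$th component of such a module is determined by the line $\ell_j\subset L_j/vL_j$. This gives the embedding $\cV\subset(\PP^1)^f$ of \cite{CDM2}, up to a choice of coordinates on each factor, which will not matter. The shape at $j$ is II if $C_j\equiv0\bmod u$, that is, if $a(0)=d(0)=0$ in \eqref{form}. Otherwise it is I.

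If $\cV$ is empty then $R^\psi(\rhobar,\tau)=0$, so assume that it is not. The calculation in Proposition \ref{compute}, applied to $\Pb$, shows that $\cV$ is cut out by the conditions at pinned indices together with the following relations on $(\ell,\ell')=(\ell_j^*,\ell_{j+1})$.
\begin{equation}\label{modp}
\begin{array}{c|l|l}
\text{kind}&\text{relation}&\text{locus of shape II}\\ \hline
0\rule{0pt}{11pt}&\ell=\ker\Mb_j\text{ or }\ell'=\im\Mb_j&\ell=\ker\Mb_j\text{ and }\ell'=\im\Mb_j\\
+&\ell'=\Mb_j\ell&\text{empty}\\
-&\text{none}&\ell'=\Mb_j\ell
\end{array}
\end{equation}

If the gene does not contain $\gO$, then $|\sigma_j|<\frac1{p-1}$ for all $j$. The digits of $\gamma$ are the leading digits of the fractional parts of the $\sigma_j$, so they all lie in $\{0,1,p-2,p-1\}$. Thus the gene contains $\gO$ whenever $\tau$ is nondegenerate. We assume from now on that it contains $\gO$.

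\subsection{Chains}

A \emph{chain} of length $m$ consists of based planes $\Lambda_0,\ldots,\Lambda_m$, edges of kind $0$ or $\pm$ between consecutive planes, and coordinate lines $\ell_0\subset\Lambda_0$ and $\ell_m\subset\Lambda_m$. The set of the chain consists of the edge data for which there are lines $\ell_1,\ldots,\ell_{m-1}$ satisfying \eqref{table}. Cutting at the pinned indices expresses $\Sigma(\X)$ as a product of such sets.

Let $m\ge2$. Say that the first edge is \emph{forcing} if it has kind $+$, or has kind $0$ with $\ell_0\ne\ker\Mb_0$. In that case $\ell_1=M_0\ell_0$. So $\ell_1$ reduces to a coordinate line, and its slope is a power series in the data. Making a unipotent change of basis in $\Lambda_1$, we find that the set of the chain is the product of $\mm$ and the sets of two chains, of lengths $1$ and $m-1$. The line $\ell_1$ is constant on $\cV$, and we now declare its index to be pinned.

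Similarly, say that the last edge is forcing if it has kind $+$, or has kind $0$ with $\ell_m\ne\im\Mb_{m-1}$. Then $\ell_{m-1}$ is the kernel of the surjection $\Lambda_{m-1}\to\Lambda_m/\ell_m$ induced by $M_{m-1}$, and we cut the chain in the same way. After finitely many steps every chain is \emph{reduced}, meaning that it has length $1$ or that neither end is forcing.

\begin{prop}\label{words}
To each reduced chain of length $m$ is attached a word $\W$ of length $m$ such that the ring of its set is $\sim R_\W$. The pinned indices and the words are determined by the stratified variety $\cV$, independently of the coordinates on the factors $\PP^1$.
\end{prop}

\begin{proof}
Suppose first that $m=1$, and order the bases so that the first vectors span $\ell_0$ and $\ell_1$.
\begin{itemize}
\item In kind $0$, $M$ is upper triangular and $M_{11}M_{22}=\pm pw$.
\item In kind $-$, $MN=\mat0y00$ and $y\,(M^{-1})_{21}=p$.
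\item In kind $+$, $M$ is upper triangular and $N=\mat0y0p$, with no further equation.
\end{itemize}
By \eqref{modp}, the shape is II exactly when there is an equation and both factors on its left side are nonunits. In that case we take $\W=\lb$, for which $R_\W=\OO[[y,z]]/(yz-p)$. Otherwise the ring is formally smooth, and we take $\W=\lc$, for which $R_\W=\OO[[y]]$.

Now let $m\ge2$. Order the basis of $\Lambda_0$ so that $\ell_0=\la(0,1)\ra$ if the first edge has kind $0$, and $\ell_0=\la(1,0)\ra$ if it has kind $-$. Make signed permutations of the bases of $\Lambda_1,\ldots,\Lambda_m$ in turn. We can arrange that $\Mb_j=1$ on edges of kind $\pm$, and that on edges of kind $0$
$$\Mb_j=\mat1000s^{\delta_j},\qquad\det M_j=(-1)^{\delta_j}pw_j,\qquad\delta_j\in\{0,1\}.$$

Put $h_0=1$, and define matrices $h_{j+1}\equiv1$ recursively. On an edge of kind $\pm$, put $h_{j+1}=M_jh_j$ and replace $N_j$ by $h_j^{-1}N_jh_j$. On an edge of kind $0$, the matrix $M_jh_js^{\delta_j}=\mat abcd$ has $a\equiv1$ and determinant $pw'$, where $w'=w_j\det h_j$. Hence
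$$M_jh_j=h_{j+1}B(y_j)s^{\delta_j},\qquad h_{j+1}=\mat a0c{w'/a},\quad y_j=b/a .$$
The $h_j$, $y_j$ and new $N_j$ are power series in the old data, and conversely. In terms of the lines $\ell'_j=h_j^{-1}\ell_j$, the relations are the recursions which define $\Sigma_\W$, an edge of kind $0$ giving the letter $\lb$ if $\delta_j=0$ and $\lc$ if $\delta_j=1$. The matrices $h_1,\ldots,h_{m-1}$ range freely over polydiscs. The matrix $h_m$ enters only through the slope of $\ell'_m$, which is one of its coordinates.

If both end edges have kind $0$, then $\delta_0=0$ and $\ell_m=\la(1,0)\ra$, since the chain is reduced. So we obtain $\Sigma_\W$ times a polydisc. An end edge of kind $-$ can be replaced by one of kind $0$, as follows.
\begin{itemize}
\item If the first edge has kind $-$, then $N_0=\mat0{y_0}0p$ and $\ell'_1=\la(y_0,p)\ra$. This is the effect of the letter $\lb$.
\item Suppose the last edge has kind $-$ and $\ell_m=\la(1,0)\ra$. Write $\ell'_m=\la(1,-y)\ra$. A matrix with this image and trace $p$ is the product of the column $(1,-y)$ and a row $(p-yz,-z)$, so $\ell'_{m-1}=\la(z,p-yz)\ra$. This says that $B(y)s\,\ell'_{m-1}=\la(1,z)\ra$, which is the condition for a final letter $\lc$.
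\item If instead $\ell_m=\la(0,1)\ra$, the same calculation with the coordinates exchanged gives a final letter $\lb$.
\end{itemize}
This defines $\W$.

It remains to read $\W$ from $\cV$. In a reduced chain with $m\ge2$, the end edges impose no relation in \eqref{modp}, and the relation of each interior edge surjects onto both factors. So the interior coordinates are nonconstant on $\cV$, and the pinned indices are exactly the constant coordinates. Moreover the projection of $\cV$ to two consecutive interior coordinates is the whole relation. This is a union of two lines, a graph, or all of $\PP^1\times\PP^1$, so it determines the kind of the edge.

An interior edge of kind $\pm$ determines the identification $\Mb_j$ of its two projective lines. In kind $+$ its graph is the relation, and in kind $-$ it is the locus of shape II. Every other edge has letter $\lb$ or $\lc$, and its locus of shape II marks one point on each adjacent interior $\PP^1$. On its target the mark is $\la(1,0)\ra$. On its source the mark is $\la(0,1)\ra$ for $\lb$ and $\la(1,0)\ra$ for $\lc$. The first letter is always $\lb$. A later letter in $\{\lb,\lc\}$ is $\lc$ exactly when its source mark agrees with the preceding target mark under the intervening identifications. This determines $\W$.
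\end{proof}

\subsection{Proof of Theorem \ref{kisin}}

By \eqref{answer}, Lemma \ref{rings}(2) and Proposition \ref{words}, we have $R^\psi(\rhobar,\tau)\sim\widehat\bigotimes R_\W$, where the words have total length $f$.

To compare dimensions, allow the entries in the definition of $\Sigma_\W$ to lie in $\Qpbar$. The resulting set is a closed subvariety of affine space, by properness of $\PP^1$. Each letter offers an affine line of choices, and $z$ exists, uniquely, on the open set where $\ell_m\ne\la(0,1)\ra$. So this variety is irreducible of dimension $m$, or empty. By Lemma \ref{rings}(3), a nonzero $R_\W$ is flat of relative dimension $m$ over $\OO$. Thus the two rings are both zero or both of dimension $f+1$, and Lemma \ref{rings}(4) gives
\begin{equation}\label{product}
R^\psi(\rhobar,\tau)\cong\widehat{\bigotimes}\,R_\W .
\end{equation}

We now construct the map $R$. Call a nonempty stratified variety \emph{standard} if, up to automorphisms of the factors $\PP^1$, it is obtained from \eqref{modp} by placing reduced chains end to end around a cycle, with arbitrary constant coordinates at the junctions. For standard $\cV$, let $R(\cV)$ be the completed tensor product of the rings of its words. This depends only on $\cV$, by Proposition \ref{words}.

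Suppose that a standard $\cV$ is a product $\cV_1\times\cV_2$, where $\cV_1$ has coordinates $0,\ldots,a-1$. We claim that $\ell_a$ is constant. If it were not, then by \eqref{modp} the edge from $a-1$ to $a$ would either have a relation which is not a product, or have a shape which depends on $\ell_a$. For the same reason $\ell_0$ is constant. Hence $\cV_1$ and $\cV_2$ are standard, their chains are together those of $\cV$, and $R(\cV)\cong R(\cV_1)\widehat\otimes R(\cV_2)$.

Every nonempty stratified variety is uniquely a product of indecomposable ones: one cuts it simultaneously at all the places where it splits. Set $R=\OO$ on the indecomposables which are not standard, extend multiplicatively, and set $R=0$ on empty varieties. By the previous paragraph this agrees with the definition for standard varieties. Together with \eqref{product}, this proves Theorem \ref{kisin}. \qed

\section{Rank $n$ calculations}\label{general}

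We now let $K$ be arbitrary, and assume that $n\ge2$, $p\ge n(e+1)$ and $R(\rhobar,\tau,r)\neq0$. Any $n$ points of $\mathbb R/\Z$ leave a gap of length at least $1/n$. So we can choose weights
$$x_{j,1}\le\cdots\le x_{j,n}\le x_{j,1}+1-\tfrac1n .$$
Put $\alpha_j=\lceil px_{j,1}-x_{j+1,n}\rceil$.

\begin{prop}\label{hyps}
There is a basis of $\Db$ for which {\rm(H1)--(H3)} hold. Consequently $R(\rhobar,\tau,r)\sim\RR(\Sigma)$.
\end{prop}

\begin{proof}
Let $\nu$ be the valuation of the reduction of an admissible basis. Vectors in the span of this basis have $\nu\ge x_{j,1}$, and all other vectors have $\nu\le x_{j,1}-\frac1n$. By Lemma \ref{close}, two such valuations differ by at most $e/(p-1)<1/n$. So the span is independent of the lift and of the basis. In particular it is Galois-stable, and it descends to a lattice $L$ over $\F$. Any basis of $L$ satisfies (H3).

The other two hypotheses may be checked in the reduction of an admissible basis. There $\Pb_j^{-1}=v^{-px_j}C_j^{-1}v^{x_{j+1}}$, so
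$$\ord_v(v^{\alpha_j}\Pb_j^{-1})\ge-(p+1)(1-\tfrac1n)-e>-p.$$
The left side is an integer, and (H1) follows.

Let $Y$ be a nonzero endomorphism with $YL\subset vL$. Then each $Y'_j=v^{x_j}Y_jv^{-x_j}$ is nonzero, of order $c_j\ge1/n$. From $Y'_{j+1}=C_j\varphi(Y'_j)C_j^{-1}$ we get $c_{j+1}\ge pc_j-e>c_j$ for all $j\in\Z/f\Z$, which is impossible. This proves (H2).
\end{proof}

The exponents in (A1) can be of the size of $p$, and we must remove this dependence. Call $b\in\{1,\ldots,n-1\}$ a \emph{break} at $j$ if $p(x_{j,b+1}-x_{j,b})\ge e+1$. The breaks divide $\{1,\ldots,n\}$ into blocks. Let $H_j$ be the corresponding Levi subgroup.

\begin{lemma}\label{break}
Let $b$ be a break at $j$, and put $c=\lceil px_{j,b+1}-x_{j+1,n}\rceil$. Let $(g_j)$ be a witness for $P\in\cS$. Then the last $n-b$ columns of $g_j$ span the kernel of the map $y\mapsto P_jy\bmod v^c$ on constant vectors, and the reduction of this map modulo $\mm$ has rank $b$.
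\end{lemma}

\begin{proof}
After a constant change of basis we may assume that $P$ is admissible. Its last $n-b$ columns are divisible by $v^c$, by (A1). Let $y$ be a nonzero constant vector over the residue field, supported in the first $b$ coordinates. Then \eqref{ineq} gives
$$\ord_v(\Pb_jy)+x_{j+1,1}\le px_{j,b}+e\le px_{j,b+1}-1 .$$
Since $x_{j+1}$ has width less than $1$, this shows that $\ord_v(\Pb_jy)<c$. Both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{rankn}}

By Lemma \ref{break}, the partial flags which a witness defines at the breaks depend only on $P$. Their reductions depend only on $\Pb$, and we choose the basis of $L$ so that these are the standard flags. By Cramer's rule, the coordinates of the flags are power series in the coordinates of $P\in\cS\cap\cW$. A flag lifting the standard one is its translate by a unique block upper unipotent matrix congruent to $1$. Constant changes of basis congruent to $1$ act on $\Gamma\backslash\cP$ and preserve $\Sigma$. Therefore $\Sigma\cong\mm^N\times\Sigma'$, where $\Sigma'$ is the subset on which the flags are standard.

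Admissibility is preserved by constant lower triangular changes of basis. So $\Sigma'$ consists of the classes of those $P$ which have a witness $(h_j)\in\prod_jH_j$. For each index $b$, let $b_0$ be the first index of its block, and put
$$\lambda_{j,b}=\lceil px_{j,b_0}-x_{j+1,n}\rceil\ge\alpha_j,\qquad
\mu_{j,ab}=\lceil px_{j,b}-x_{j+1,a}\rceil-\lambda_{j,b}.$$
There is no break inside a block, so $0\le\mu_{j,ab}\le(n-1)(e+1)+1$. Thus $(H_j,\mu_{j,ab})$ is a pattern.

Put $P'_j=P_jv^{-\lambda_j}$. The matrix $v^{\lambda_j}$ commutes with $H_j$. So conditions (A1) and (A2) for $h_{j+1}^{-1}P_jh_j$ are the conditions \eqref{pattern} for $P'$, while (A3) holds for every lift of $\Pb$. These conditions depend only on the classes of the $h_j$ in the flag varieties of the $H_j$, which are projective. Hence it makes no difference whether the $h_j$ are taken over $\Zpbar$ or over $\Qpbar$, and \eqref{pattern} defines a closed subvariety.

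The matrices $P'_j$ arising from $\Sigma'$ are integral. By (A3),
$$\ord_v\det\Pb'_j\le\sum_b\mu_{j,bb}+ne\le n^2(e+1).$$
Let $\cP'$ be the functor of integral lifts of $\Pb'$. Right multiplication by the $v^{\lambda_j}$ gives a monomorphism of polydiscs $\Gamma\backslash\cP'\to\Gamma\backslash\cP$, hence a closed immersion. So we may compute $\RR(\Sigma')$ in $\Gamma\backslash\cP'$.

The bound on the determinant shows that
$$v^{n^2(e+1)+1}\Mat_n(\F[[v]])\subset v\Mat_n(\F[[v]])\,\Pb'_j .$$
This has two consequences. First, the truncation of $\Pb'_j$ in degrees at most $n^2(e+1)$ is a left multiple of $\Pb'_j$ by an element of $1+v\Mat_n(\F[[v]])$. Multiplying by a lift of this element preserves our conditions, by Lemma \ref{stable}, so we may assume that $\Pb'$ equals its truncation. Second, the polydisc of polynomial lifts of $\Pb'$ of degree at most $n^2(e+1)$ then maps to $\Gamma\backslash\cP'$ surjectively on tangent spaces. It is therefore the product of $\Gamma\backslash\cP'$ with a polydisc.

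The preimage of $\Sigma'$ under this map is exactly the set of solutions of \eqref{pattern} which reduce to $x=\Pb'$. If $Z$ is the model of the pattern, Proposition \ref{hyps} and Lemma \ref{rings} now give
$$R(\rhobar,\tau,r)\sim\RR(\Sigma)\sim\RR(\Sigma')\sim\widehat\OO_{Z,x}.$$
This proves Theorem \ref{rankn}. \qed

\end{document}
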